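**Third-order energy of the dressed bound state in highly polarized Fermi gases**

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a single ↓ atom bound by a zero-range interaction to one atom of a Fermi sea of ↑ atoms. For every mass ratio $m_\downarrow/m_\uparrow\ge1$ we obtain its chemical potential through order $(k_Fa)^3E_F$, with matching upper and lower bounds. The bounds allow any number of particle-hole pairs and hold in the thermodynamic limit. The coefficients are explicit in terms of the atom-dimer scattering length, effective range and $p$-wave volume. We also prove that the equation of Combescot, Giraud and Leyronas is exact through second order and fails at third order, and we calculate its error.

---

Ultracold Fermi gases allow one to vary both the attraction between two species and their populations [1]. At very high polarization the phase diagram is governed by a single ↓ atom in a Fermi sea of ↑ atoms. When the scattering length $a$ is small and positive, this atom captures a fermion, and the resulting dimer is dressed by particle-hole pairs.

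Combescot, Giraud and Leyronas [2] derived an integral equation for this state by keeping at most two forward ↑ lines. It agrees well with Monte-Carlo results [3]. For $k_Fa\to0$ it reduces to the Skorniakov and Ter-Martirosian (STM) equation [4], and so gives the mean-field atom-dimer shift. The same truncation has a variational form [5–7]. For equal masses, Mora and Chevy [5] expanded a larger variational ansatz and found the next coefficient analytically and the third numerically. Expansions for a structureless impurity go back to Bishop [8].

These calculations do not bound the contribution of the omitted pairs. The best lower bound we know for the full problem is that of Moser and Seiringer [9], $\mu_\downarrow\ge-C(E_F+\epsilon_b)$, where $\epsilon_b$ is the dimer binding energy and $C$ is not sharp. The second-order formula proved for the dilute repulsive gas [10] concerns the energy per volume and does not cover bound states.

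In this paper we treat the full Hamiltonian. Let $r=m_\downarrow/m_\uparrow\ge1$ and $x=k_Fa$. Let $\mu_\downarrow=-\epsilon_b-E_F+\delta$ be the change in the ground state energy of $N$ fermions, in a periodic box of side $L$, when the ↓ atom is added. Let $\delta^{(1)}$ be the value of $\delta$ given by the equation of [2]. We prove that, for every limit point of $\delta$ in the thermodynamic limit and for $x\to0_+$,

$$\delta/E_F=c_1x+c_2x^2+c_3x^3+O(x^{3.1}),\tag{1}$$

$$(\delta^{(1)}-\delta)/E_F=c_*x^3+O(x^{3.1}),\qquad c_*>0.\tag{2}$$

The coefficients are given in Eqs. (26)–(29). The proof first eliminates the fermions of high momentum. It then shows that the modes closest to the Fermi surface can be frozen at negligible cost. This opens a gap, which controls the remainder of perturbation theory.

We take $\hbar=2m_\uparrow=a=1$ and set

$$b=\frac1{1+r},\quad \sigma=1-b=\frac1{\epsilon_b},\quad n=\frac{x^3}{6\pi^2},\quad \Lambda=x^{0.9},\quad \ell=\ln\frac1x .$$

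The symbol $\int_k$ means $L^{-3}\sum_{\bf k}$ or its limit. Constants in $\lesssim$ and $O(\cdot)$ depend only on $r$, for $x$ small and then $L$ large. A fermion is called fast (f) if $|k|>\Lambda$, and slow (s) otherwise.

The zero-range Hamiltonian $\mathcal H$ is defined by its standard quadratic form [9,11]. For $z$ below the spectrum of the free Hamiltonian $\mathcal H_0$, one writes the wave function as a regular part plus $(\mathcal H_0-z)^{-1}\varphi$. The source $\varphi$ describes a dimer and $N-1$ fermions. Then $\langle\mathcal H-z\rangle$ is the sum of $\langle\mathcal H_0-z\rangle$ in the regular part and a positive multiple of $\langle\varphi,\Phi\varphi\rangle$. Hence $\mathcal H\ge z$ if and only if $\Phi\ge0$. This criterion was applied to the two-dimensional polaron in [12].

Let $\Omega$ be the Fermi sea of $N-1$ atoms, and take $z=E_\Omega-\epsilon_b+\delta$. Let $K$ be the sum of $\xi_k=|k^2-x^2|$ over particles and holes. At fixed total momentum, let $p$ be the dimer momentum, and put $T=K+bp^2$. Up to a correction exponentially small in $L$,

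$$\Phi(\delta)=d(T-\delta)+L^{-3}\sum_{k,k'}c^\dagger_k\,w(k,k';K-x^2-\delta,p)\,c_{k'},\tag{3}$$

$$d(T)=\frac2\sigma\left(\sqrt{1+\sigma T}-1\right),\qquad w(k,k';E,Q)=\frac{8\pi/\sigma^2}{\epsilon_b+E+k^2+k'^2+(Q-k-k')^2/r}.\tag{4}$$

In $w$, the operators $K$ and $p$ act on the spectator configuration left by $c_{k'}$. Adding a fermion $k$ to this configuration gives $T=T_k\equiv E+k^2+b(Q-k)^2$. We write $\Phi(0)=D+X$ with $D=d(T)$. The part of $X$ with $k\in\mathcal A$ and $k'\in\mathcal B$ is denoted $X_{\mathcal{AB}}$.

We first show that exchange cannot overcome the kinetic energy of the fast fermions. The method is that of [11], but we need an estimate valid down to the dimer threshold. With $s=k-Q/(2+r)$ and $s'=k'-Q/(2+r)$,

$$w=\frac{8\pi/\sigma}{\lambda+2b\,s\cdot s'},\qquad \lambda=s^2+s'^2+\kappa^2,\qquad \kappa^2=1+\sigma\Big(E+\frac{Q^2}{2+r}\Big).\tag{5}$$

The part of $w$ even in $s'$ is proportional to $\int_0^\infty d\tau\,e^{-\tau\lambda}\cosh(2b\tau s\cdot s')$, which is a positive kernel. The odd part is bounded by $16\pi b|s\cdot s'|/[\sigma(1-b^2)\lambda^2]$. A Schur test with weights $k^2/k'^2$ gives $-X_{ff}\le\sum k^2J_k$, summed over the occupied fast modes. For $L\to\infty$,

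$$J_k\le\frac{2C_0}{\pi^2r(1-b^2)}\,\frac{|s|}{s^2+\kappa^2},\qquad C_0=\sup_u\int \frac{f(y)\,d^3y}{|y+u|^2},\qquad f(y)=\frac{|y_3|}{(1+y^2)^2}.$$

We have $\|f\|_\infty=3\sqrt3/16$ and $\|f\|_2^2=\pi^2/24$. Split $|y+u|^{-2}$ into $\min(|y+u|^{-2},R^{-2})$ and the rest. With $R=0.64$ this gives

$$C_0\le\frac{8\pi R}{3}\|f\|_\infty+\Big(\frac{16\pi}{3R}\Big)^{1/2}\|f\|_2<5.03 .$$

Now $D=2T/(1+\sqrt{1+\sigma T})$, with $1+\sigma T\le s^2+\kappa^2$ and $\kappa^2\ge1-x^2$. Moreover

$$|s|\left(\kappa+\sqrt{s^2+\kappa^2}\right)\le\tfrac{3\sqrt3}{4}(s^2+\kappa^2),\qquad \sum k^2\le(1+o(1))T,\qquad r(1-b^2)\ge\tfrac34 .$$

Since $\sqrt3\,C_0/\pi^2<0.89$, we obtain

$$X_{ff}\ge-0.9\,D.\tag{6}$$

This is the only place where $r\ge1$ is needed.

For the other parts of $X$, write the denominator of $w$ as a Laplace integral. Write $e^{-\tau(Q-k-k')^2/r}$ as a Gaussian average $\mathbb E$ of $e^{iR\cdot(Q-k-k')}$. The Cauchy-Schwarz inequality gives $|\langle\varphi',X_{\mathcal{AB}}\varphi\rangle|\le N_{\mathcal A}(\varphi')N_{\mathcal B}(\varphi)$, where

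$$N_{\mathcal A}(\varphi)^2=\frac{8\pi}{\sigma^2}\int_0^\infty\! d\tau\,e^{-\tau(\epsilon_b-x^2)}\,\mathbb E\Big\|e^{-\tau K/2}L^{-3/2}\sum_{k\in\mathcal A}e^{-\tau k^2-iR\cdot k}c_k\varphi\Big\|^2.\tag{7}$$

By the Pauli principle, $N_{\mathcal A}^2\lesssim\|\varphi\|^2\int_{k\in\mathcal A}1$. For the fast modes, Cauchy-Schwarz with weight $k^2$ bounds the squared norm in (7) by $C\tau^{-1/2}\langle Ke^{-\tau K}\rangle$. Let $\Theta$ project on the states containing a fermion with $2x<|k|\le\Lambda$, so that $\Theta\lesssim D/x^2$. Then

$$N_f^2\lesssim\langle D\rangle,\qquad N_s^2\lesssim\langle\rho\rangle,\qquad \rho\equiv x^3+\Lambda^3\Theta\lesssim x^3+x^{0.7}D.\tag{8}$$

It follows that $\Phi(0)\ge D/20-Cx^3$. Its lowest energy $e$, over all total momenta, is $O(x^3)$, the upper bound coming from $\Omega$.

For $|\delta|\lesssim x^3$, the change of the kernel in (3) inserts a factor $e^{\tau\delta}-1$ in the Laplace integral. Therefore $\pm[\Phi(\delta)-\Phi(0)+\delta]\lesssim x^3(D+x^3)$. The value at which $\Phi(\delta)$ ceases to be positive is then

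$$\delta=e+O(x^6).\tag{9}$$

We now eliminate the fast fermions. Here and below we use the following identity, valid for $A>0$, $A+Y>0$ and $g=-A^{-1}u$:

$$-\langle u,(A+Y)^{-1}u\rangle=\langle u,g\rangle+\langle g,Yg\rangle-\langle Yg,(A+Y)^{-1}Yg\rangle.\tag{10}$$

On states with at least one fast fermion, $D\gtrsim\Lambda^2$. There $\rho\lesssim D$, and $\Phi(0)-\zeta\gtrsim D$ for any $\zeta=O(x^3)$. We write this block of $\Phi(0)-\zeta$ as $A+Y$, with $A=D+X_{ff}\ge D/10$.

With one fast fermion and given spectators, $A$ is the three-body operator $d(T_k)+w$ on $|k|>\Lambda$. We have $T_k\gtrsim k^2+|E|$ and $w\lesssim(1+k^2+k'^2)^{-1}$. Inserting $\|d^{1/2}g\|\lesssim\|d^{-1/2}u\|$ in the equation $Ag=-u$ gives

$$|g(k)|\lesssim\frac{|u(k)|+(1+k^2)^{-1/2}\|d^{-1/2}u\|}{d(T_k)}.\tag{11}$$

Take $u=X_{fs}\varphi$, where $\varphi$ has no fast fermion. In terms of the values of $K$ and $p$ in $\varphi$, the denominator of $w$ is $\epsilon_b+K+k^2+(p-k)^2/r$, independent of $k'$. The Pauli bound thus gives $\|\rho^{1/2}u(k)\|\lesssim\|\rho\varphi\|/(1+k^2)$. Since $\rho$ commutes with $A$, Eq. (11) yields

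$$\|\rho^{1/2}g\|^2\lesssim\|\rho\varphi\|^2\int_{|k|>\Lambda}k^{-4}\lesssim\|\rho\varphi\|^2/\Lambda .$$

Within this block $Yg=(X_{ss}+X_{fs}-\zeta)g$, and $X_{fs}g$ has two fast fermions. By (8), the last two terms of (10) are $O(\|\rho^{1/2}g\|^2)$. The Schur complement on the slow states is therefore $H-\zeta$, up to an error $\rho^2/\Lambda\lesssim x^{5.1}+x^{2.5}D$, where

$$H=D+W,\qquad W=L^{-3}\sum_{k,k'\ {\rm slow}}c^\dagger_k\,t(k,k';K-x^2,p)\,c_{k'},$$

$$t(k,k')=w(k,k')-\langle w(\cdot,k),A^{-1}w(\cdot,k')\rangle.\tag{12}$$

Since $\pm W\lesssim\rho$, we have $D\lesssim H+Cx^3$. We conclude that $e=\inf H+O(x^{5.1})$.

We need the following properties of the amplitude $t$:

$$|t|+|\nabla_kt|+|\nabla_{k'}t|\lesssim1,\quad |\partial_Et|\lesssim1+(\Lambda^2+|E|)^{-1/2},\quad|\nabla_Qt|\lesssim\ell,\quad|\nabla_Q^2t|\lesssim\Lambda^{-1}.\tag{13}$$

They follow by differentiating (12). The derivatives of $w$ are bounded by $C(1+k^2+k'^2)^{-1}$. A Schur test bounds this kernel by $Cd$, so these derivatives contribute $O(1)$. The remaining terms are bounded by the integrals of $|g|^2$ times $|\partial_Ed|$, $|\nabla d|$, or $|\nabla^2d|+|\nabla d|^2/d$. Here $|g|\lesssim(1+k^2)^{-1/2}/d(T_k)$ by (11). The second factor is $O(\min(T_k^{1/2},1))$ and the others are $O(1)$, which gives (13).

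The last term of (12), for $k=k'$, is the minimum over $g$ of $2\langle w,g\rangle+\langle g,Ag\rangle$. Replacing lattice functions by step functions changes these forms by a relative $o(1)$. Hence $t$ converges to its continuum value as $L\to\infty$, by polarization if $k\ne k'$.

For $\Lambda=0$ and vanishing arguments the minimization is the STM equation. There $t=t_0\equiv4\pi(1+b)a_3$, with $a_3$ the atom-dimer scattering length. The Born value is $w_0=8\pi/\sigma=4\pi(1+b)a_B$, with $a_B=2/(1-b^2)$. Clearly $t_0<w_0$. Also $t_0>0$, because the minimizer is radial and only the positive, even part of $w$ acts on it. Cutting the minimizer off below $\Lambda$ costs $O(\Lambda)$, so $t(0,0;0,0)=t_0+O(\Lambda)$.

Next we remove the dependence of $t$ on the spectators. From now on $q$ lies inside the sea and $k$ outside. We first drop from $W$ the terms involving a mode with $\xi<x^{10}$. By the Pauli bound on (7), their norm is $O(x^{5.5}\Lambda^{3/2})$. The remaining slow modes satisfy $\int1/\xi\lesssim\Lambda$. On them we define $v(k,q)=t(k,q;-q^2,q)$, $e_0=\int_qv(q,q)$, and

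$$\tilde H=e_0+T+V_++V_+^\dagger+V_0,\tag{14}$$

$$V_+=L^{-3}\sum v(k,q)\,c_k^\dagger c_q,\qquad V_0=t_0L^{-3}\Big(\sum c^\dagger_kc_{k'}-\sum c_qc^\dagger_{q'}\Big).$$

We claim that, in any normalized state,

$$|\langle H-\tilde H\rangle|\lesssim\ell\,\langle\Lambda^2T+D^2\rangle+x^6.\tag{15}$$

We compare matrix elements in the occupation basis, using (13) and $T-D=\sigma D^2/4$.

(i) On the diagonal we must compare $\int_qt(q,q;K-q^2,p+q)$ with $e_0$. The term linear in $p$ cancels under $q\to-q$, and the rest is $O(x^3T/\Lambda)$. The excited modes add $O(L^{-3}x^{-10}K)$.

(ii) When a particle or hole moves from mode $j$ to mode $j'$, the kernels differ by $O(\ell\min(1,\Lambda+T^{1/2}))$. A Schur test with weights $\xi_j/\xi_{j'}$ bounds these terms by $C\Lambda\ell\langle K\min(1,\Lambda+T^{1/2})\rangle$.

(iii) When a pair is created, the kernels differ by $O(\chi)$, with $\chi=\ell\min(1,T^{1/2})$ evaluated before the creation. We apply Cauchy-Schwarz with weight $\xi_k\xi_q/K_h$, where $K_h$ is the total hole energy after the creation. These weights sum to at most $K$ over the pairs present. The resulting bound is $C\langle K\rangle^{1/2}\langle\chi^2(x^3\Lambda+\Lambda^2K)\rangle^{1/2}$.

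Since $T\min(1,T^{1/2})\lesssim D^2$ fails only by a factor $T^{-1/2}$ at small $T$, we use in (ii) the inequality $\Lambda T\min(1,T^{1/2})\lesssim\Lambda^2T+D^2$. In (iii) we use $T\min(1,T)\lesssim D^2$. All three contributions then obey (15).

Let $\Delta=x^3\Lambda$. In $V_+^\dagger$ we bound the sum over one mode by the Pauli principle and the sum over the other by Cauchy-Schwarz with weight $\xi$. In $V_0$ we use this weight for both sums. This gives

$$\|V_+^\dagger\psi\|^2\lesssim\Delta\langle K\rangle,\qquad\pm V_0\lesssim\Lambda K,\qquad\tilde H\ge e_0+T/2-C\Delta.\tag{16}$$

A ground state $\psi$ of $H$ has energy at most $e_0+O(x^6)$. Its eigenvalue equation and $\|W\|\lesssim\Lambda^3$ give $\langle D^2\rangle\lesssim\Lambda^6$. Equations (15) and (16) then imply $\langle T\rangle\lesssim\Delta$, and so $\inf H=\langle\tilde H\rangle_\psi+O(x^{5.1})$.

The remaining difficulty is that $\tilde H$ has no gap. Let $H_\eta$ be obtained from it by deleting the modes with $\xi<\eta$, keeping $e_0$ unchanged. These modes then only shift the total momentum. Let $e_\eta$ be the lowest energy of $H_\eta$ over all total momenta and all particle and hole numbers. It is nondecreasing in $\eta$, because the deleted terms are normal ordered.

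Let $K_\eta$ be the kinetic energy of the deleted modes, whose density is $O(x\eta)$. Using the Pauli bound on the deleted mode, the deleted pair terms are $O((x\eta\Lambda\langle K\rangle)^{1/2})$. The deleted part of $V_0$ is $O(\Lambda\langle K_\eta\rangle^{1/2}\langle K\rangle^{1/2})$. Hence, in any normalized state with $\langle T\rangle\lesssim\Delta$,

$$\langle\tilde H\rangle\ge e_\eta+\tfrac12\langle K_\eta\rangle-C\left(x^2\Lambda\eta^{1/2}+x^3\Lambda^3\right).\tag{17}$$

The same inequality holds with $\tilde H$ replaced by $H_{\eta'}$ for $\eta'<\eta$.

We choose $\eta_*=x^{4.4}$ and write $H_*$ and $e_*$ for $H_{\eta_*}$ and $e_{\eta_*}$. Equation (17) gives $\inf H\ge e_*-Cx^{5.1}$. A second application shows that, at every total momentum,

$$H_*-e_*\gtrsim x^{1/2}\,T\qquad\text{on the states orthogonal to }\Omega.\tag{18}$$

Indeed, if $\langle T\rangle\ge C_1\Delta$ with $C_1$ large, this follows from (16) and $e_*\le e_0$. Otherwise take $\eta=2C_1\Delta$. An excitation with $\xi\ge\eta$ is then present with probability at most $1/2$. Some excitation is always present, so $\langle K_\eta\rangle\ge\eta_*/2$. The error term in (17) is $O(x^{4.85})\ll\eta_*$. Thus $\langle H_*-e_*\rangle\ge\eta_*/8\gtrsim x^{1/2}\langle T\rangle$, which proves (18).

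We can now use perturbation theory. At total momentum $P$, a pair has energy $\omega_P=k^2-q^2+b(P+q-k)^2$. The density of pairs with $\omega_P\le E$ is $O(\min(E^3,x^3E^{3/2}))$, uniformly in $P$. To see this for $E<x^2$, note that $k$ and $q$ lie within $O(E/x)$ of the Fermi surface, and $q$ lies within $O(\sqrt E)$ of $k-P$. For the modes of $H_*$ it follows that

$$\iint\omega_P^{-1}\lesssim\Delta,\quad\iint\omega_P^{-3/2}\lesssim x^3\ell,\quad\iint\omega_P^{-2}\lesssim x^2,\quad\iint\omega_P^{-3}\lesssim\ell.\tag{19}$$

Choose $P$ at which $e_*$ is attained. By (18), the Schur complement of $H_*-e_*$ on $\Omega$ vanishes. We evaluate it by (10), with $A=T$, $u=V_+\Omega$ and $Y=H_*-e_*-T$ on the states orthogonal to $\Omega$. Then $Yg=(V_0+V_++e_0-e_*)g$, and $|e_0-e_*|\lesssim\Delta$. Equations (16) and (19) give

$$\|T^{-1/2}Yg\|^2\lesssim\Lambda^2\Delta+\Delta x^2+\Delta^2\ell\lesssim x^{5.7}.$$

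Using (18) in the last term of (10), we find

$$e_*=e_0+bP^2+e_2(P)+e_3(P)+O(x^{5.2}),\qquad e_2=-\iint\frac{v^2}{\omega_P},\qquad e_3=\langle g,V_0g\rangle.\tag{20}$$

Since $|\nabla_P\omega_P|\lesssim\omega_P^{1/2}$, the same bounds give $|\nabla_P(e_2+e_3)|\lesssim x^3\ell$. A nonzero $P$ can therefore lower (20) by at most $O(x^6\ell^2)$.

Conversely, the trial state $\Omega+g$ at $P=0$ has $\langle T\rangle\lesssim\Delta$, $\langle D^2\rangle\lesssim\Lambda^2\Delta$ and $\|g\|^2\lesssim x^2$. By (15) it gives the matching upper bound. We have proved that $\delta=e_0+e_2(0)+e_3(0)+O(x^{5.1})$.

Write $\omega=\omega_0$. Since $\omega\ge b(k-q)^2$, we have $\int_q\omega^{-1}\lesssim x$ and $\int_{|k|\le\Lambda}\omega^{-1}\lesssim\Lambda$. Restoring the deleted modes in the integrals then costs only $O(x\Lambda\eta_*)$, and

$$e_3(0)=t_0\int_q\Big(\int_k\frac v\omega\Big)^2-t_0\int_k\Big(\int_q\frac v\omega\Big)^2 .$$

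To remove $\Lambda$, let $A_q=d(\omega)+w(\cdot,\cdot;-q^2,q)$ act on all $|k|>x$. The terms of $w$ involving slow modes are $O(\Lambda^{1/2})$ relative to $d(\omega)$, so $A_q\gtrsim d(\omega)$. Define $g_q=-A_q^{-1}w(\cdot,q)$ and the Pauli-blocked amplitude

$$t_F(k,q)=w(k,q)+\langle w(\cdot,k),g_q\rangle .$$

Eliminating the fast modes shows that the slow part of $g_q$ is $-(d(\omega)+t)^{-1}v$. Here $t=t_0+O(\Lambda\ell)$, and $t$ is $O(\Lambda)$ relative to $d(\omega)$. Thus $g_q=-[t_0+O(\Lambda\ell)]/\omega$ for slow $k$, while $|g_q|\lesssim k^{-2}$ for fast $k$ by (11).

Expanding the inverse shows that $\int_qt_F(q,q)$ equals $e_0+e_2(0)$ plus the first term of $e_3(0)$, up to $O(x^3\Lambda^3\ell)$. In the second term we may replace $v$ by $t_0$ and include the fast modes, at a cost $O(x^6/\Lambda)$. Therefore

$$\delta=\int_qt_F(q,q)-t_0^3I_h+O(x^{5.1}),\qquad I_h=\int_{|k|>x}\Big(\int_q\frac1\omega\Big)^2.\tag{21}$$

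Let us compare this with the equation of [2]. Restrict $\Phi$, in infinite volume and at $P=0$, to $\Omega$ and the one-pair states. At $\delta=0$ the one-pair block is $A_q+Z$, where

$$(Zg)(k,q)=\int_{q'}\big[w(q',q')\,g(k,q)-w(q,q')\,g(k,q')\big].$$

Both kernels are taken at $E=k^2-q^2-q'^2$ and $Q=q+q'-k$.

Restoring $\delta$ and eliminating the amplitude on $\Omega$ gives exactly Eq. (3) of [2]. Up to the factor $8\pi/\sigma^2$, the diagonal terms are $-T_2^{-1}$ in the notation of that paper, and the off-diagonal kernels are $1/\bar E^{(2)}$ and $1/\bar E^{(1)}$. As in (9), $\delta^{(1)}=e^{(1)}+O(x^6)$, where $e^{(1)}=O(x^3)$ is the lowest energy of the restricted $\Phi(0)$.

The kernels of $Z$ equal $w_0+O(\min(k^2,1))$. With $(Sg)(k)=\int_qg(k,q)$, we have

$$Z=w_0(n-S)+O(x^5+x^3D),\qquad 0\le S\lesssim xD .$$

The trial state $\Omega+g$, with $g(k,q)=g_q(k)$, gives $e^{(1)}\le nt_0+o(x^3)$. Because $w_0>t_0$, it follows that $A_q+Z-e^{(1)}\gtrsim D+x^3$.

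We apply (10) with $Y=Z-e^{(1)}$. We have $|Yg|\lesssim x^3/\omega+\min(x,x^3/k^2)$, so the counting that led to (19) bounds the last term by $O(x^6\ell)$. In particular $e^{(1)}=nt_0+O(x^3\Lambda\ell)$. Evaluating $\langle g,Yg\rangle$, with $I=\int_q\int_{|k|>x}\omega^{-2}$, gives

$$\delta^{(1)}=\int_qt_F(q,q)+t_0^2\big[(w_0-t_0)\,nI-w_0I_h\big]+O(x^{5.1}).$$

Subtracting (21),

$$\delta^{(1)}-\delta=t_0^2(w_0-t_0)(nI-I_h)+O(x^{5.1}).\tag{22}$$

The factor $nI-I_h$ is $n^2$ times the variance of $1/\omega$ over the hole momentum, integrated over $k$. It is strictly positive.

It remains to express $t_F$ through vacuum scattering data. In the variables of (5), $\omega=(1+b)(s^2-s_0^2)$ and $\kappa^2=1-(1-b^2)s_0^2$, with $s_0=|q|/(1+b)$. Let $\mathcal K$ solve the same three-body equation as $t_F$, but over all momenta and with a principal value. This is the atom-dimer $K$-matrix.

The function $\mathcal K$ is analytic in $s$, $s'$ and $s_0^2$ near zero. Indeed, for a small fixed $s_*$, the block $|s|>s_*$ is positive, and eliminating it leaves a bounded analytic kernel. The remaining principal value integral is analytic in $s_0^2$ and of norm $O(s_*)$ on bounded analytic functions, so its Neumann series converges. Rotation invariance then gives $\mathcal K=t_0+O(x^2)$ at momenta of order $x$.

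On shell and in the forward direction, $\mathcal K=-4\pi(1+b)\sum_l(2l+1)\tan\delta_l/s_0$. We define the effective range $r_3$ and the $p$-wave volume $v_3$ by $s_0\cot\delta_0=-1/a_3+r_3s_0^2/2+\dots$ and $s_0^3\cot\delta_1=-1/v_3+\dots$ Then

$$\mathcal K(q,q)=4\pi(1+b)\left[a_3+\left(\tfrac12a_3^2r_3+3v_3\right)s_0^2+O(s_0^4)\right].\tag{23}$$

Subtracting the equations for $t_F$ and $\mathcal K$ gives

$$t_F(k,q)=\mathcal K(k,q)+{\rm P}\!\!\int_{|k'|<x}\frac{\mathcal K(k,k')\,t_F(k',q)}{d(\omega(k',q))}.$$

This integral is $O(x)$ on smooth functions varying on the scale $x$. Since $1/d(\omega)=1/\omega+O(1)$, iteration yields

$$t_F(q,q)=\mathcal K(q,q)+t_0^2h+t_0^3h^2+O(x^3),\qquad h={\rm P}\!\!\int_{|k'|<x}\frac1{\omega(k',q)}.\tag{24}$$

All the integrals follow from

$${\rm P}\!\!\int_{|k|<1}\frac{d^3k}{|k-u|^2-s^2}=\frac\pi{|u|}\big[F(|u|+s)+F(|u|-s)\big],\qquad F(y)=y+\frac{1-y^2}2\ln\left|\frac{1+y}{1-y}\right| .$$

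Set $\nu=(1-b)/(1+b)$. With $y=|q|/x$ in the first formula and $y=|k|/x$ in the second,

$$h=x\,\frac{F(y)-F(\nu y)}{8\pi^2by},\qquad\int_q\frac1\omega=x\,\frac{F(y)-F(y/\nu)}{8\pi^2by}.\tag{25}$$

Differentiation with respect to $s^2$ gives $\int_{|k|>x}\omega^{-2}=({\rm artanh}\,y-\nu\,{\rm artanh}\,\nu y)/(8\pi^2bxy)$, with $y=|q|/x$. Hence $I=x^2\ln(1/b)/[16\pi^4(1-b^2)]$. We also use $4\int_0^yy'F(y')\,dy'=y+y^3-(1-y^2)^2\,{\rm artanh}\,y$, and define

$$J_p=\int_0^1[F(y)-F(\nu y)]^2dy,\qquad J_h=\int_1^\infty[F(y)-F(y/\nu)]^2dy .$$

Inserting (23)–(25) in (21) and (22) proves (1) and (2). With lengths in units of $a$ and $b=m_\uparrow/(m_\uparrow+m_\downarrow)$, the coefficients are

$$c_1=\frac{2(1+b)}{3\pi}\,a_3,\tag{26}$$

$$c_2=\frac{b\,[\,2\ln(1/b)-1+b^2\,]}{\pi^2(1-b)^2}\,a_3^2,\tag{27}$$

$$c_3=\frac{a_3^2r_3+6v_3}{5\pi(1+b)}+\frac{(1+b)^3}{2\pi^3b^2}\,(J_p-J_h)\,a_3^3,\tag{28}$$

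$$c_*=\frac{(1+b)^3}{\pi^3}\,a_3^2\,(a_B-a_3)\left[\frac{2\ln(1/b)}{3(1-b^2)}-\frac{J_h}{2b^2}\right].\tag{29}$$

The coefficient $c_1$ is the mean-field shift found in [2]. For equal masses, $c_2=4(\ln2-3/8)a_3^2/\pi^2$, as obtained formally in [5]. Equation (28) shows that the internal structure of the dimer enters the third order only through $r_3$ and $v_3$. We have not evaluated these two numbers, and so make no comparison with the numerical third-order coefficient of [5].

Equation (22) has a simple meaning. Once a pair has been excited, the truncated theory lets the dimer scatter on the sea and on the hole only with the Born length $a_B$, rather than $a_3$. The two errors would cancel if $\omega$ did not depend on the hole momentum. This gives a quantitative form to the interference argument of [13]. For equal masses, $a_3\simeq1.18$ and $a_B=8/3$. Integrating the expansion of $F$ in powers of $1/y$ term by term gives $J_h\simeq0.265$, so that $c_*\simeq0.02$.

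In conclusion, we have determined the ground state energy of the dressed bound state through third order in $k_Fa$, with a remainder bound for the untruncated problem, together with the leading error of the equation of [2]. The proof covers equal masses and all heavier impurities. It is asymptotic in $k_Fa$ and does not reach the polaron-molecule transition. Extending it to lighter impurities requires only an estimate of the form (6), with any constant smaller than one.

---

[1] S. Giorgini, L. P. Pitaevskii and S. Stringari, Rev. Mod. Phys. **80**, 1215 (2008).

[2] R. Combescot, S. Giraud and X. Leyronas, arXiv:0907.3197.

[3] N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. B **77**, 020408 (2008).

[4] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).

[5] C. Mora and F. Chevy, arXiv:0908.0608.

[6] M. Punk, P. T. Dumitrescu and W. Zwerger, Phys. Rev. A **80**, 053605 (2009).

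[7] C. Trefzger and Y. Castin, arXiv:1112.4364.

[8] R. F. Bishop, Ann. Phys. (N.Y.) **78**, 391 (1973).

[9] T. Moser and R. Seiringer, arXiv:1807.00739.

[10] E. L. Giacomelli, C. Hainzl, P. T. Nam and R. Seiringer, arXiv:2505.22340.

[11] T. Moser and R. Seiringer, arXiv:1609.08342.

[12] M. Griesemer and U. Linden, arXiv:1805.07229.

[13] R. Combescot and S. Giraud, Phys. Rev. Lett. **101**, 050404 (2008).
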